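# Sobolev–Lorentz regularity for measure data from a barrier and Kato's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Ok proved optimal Sobolev–Lorentz regularity up to the boundary for linear elliptic equations with $L^1$ or measure data. We give short proofs of both of their main theorems at full strength, including critical lower-order coefficients and nonzero boundary data. An explicit barrier shows that the Green operator of a $C^1$ domain, extended by zero, gains two derivatives on $\mathbb R^n$ in the required range. Kato's inequality handles the lower-order terms. No theory of fractional spaces on domains or boundaries is needed.

## 1. The theorems and what is new

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^1$ domain with outer unit normal $\nu$. Write
$$L=-\Delta+K,\qquad Ku=b\cdot\nabla u+cu .$$
Put $J^s=(1-\Delta)^{s/2}$, $L^{p,q}_s=J^{-s}L^{p,q}(\mathbb R^n)$ and $L^p_s=L^{p,p}_s$. If $X$ is a space on $\mathbb R^n$, then $X(\Omega)$ denotes its restrictions to $\Omega$ and $\operatorname{Tr}X$ its traces on $\partial\Omega$. Both carry the quotient norm. Primes denote conjugate exponents.

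For $0\le\alpha<1$ set
$$p_\alpha=\frac n{n-1+\alpha},\qquad X_\alpha=L^{p_\alpha,\infty}_{\alpha+1},\qquad D_\alpha=L^{p_\alpha,\infty}_{\alpha-1},\qquad Y_\alpha=\operatorname{Tr}L^{p_\alpha',1}_{1-\alpha}.$$
The trace on $X_\alpha$ is the usual $W^{1,1}(\Omega)$ trace. The trace defining $Y_\alpha$ is restriction of continuous functions, by (3) below.

These are the spaces of Kim, Lee and Ok [KLO]. In their notation,
$$\operatorname{Tr}X_\alpha=\mathcal B^{p_\alpha,\infty}_{\alpha+1-1/p_\alpha}(\partial\Omega),\qquad Y_\alpha^*=\mathcal B^{p_\alpha,\infty}_{\alpha-1/p_\alpha}(\partial\Omega).$$
Their $L^{n',\infty}_{-1}(\Omega)$ is the dual of the closure of $C_c^\infty(\Omega)$ in $L_1^{n,1}$. By the Hahn–Banach theorem it equals $D_0(\Omega)$.

**Theorem A** ([KLO, Theorem 1.2]). *Let $b\in L^{n,1}(\Omega;\mathbb R^n)$ and $0\le c\in L^{n/2,1}(\Omega)\cap L^\sigma(\Omega)$ for some $\sigma>1$. For every $f\in D_0(\Omega)$ and $u_D\in\operatorname{Tr}X_0$ there is a unique $u\in X_0(\Omega)$ with*
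$$Lu=f\ \text{ in }\mathcal D'(\Omega),\qquad \operatorname{Tr}u=u_D .$$
*If $0\le\alpha<1$, $f\in D_\alpha(\Omega)$ and $u_D\in\operatorname{Tr}X_\alpha$, then $u\in X_\alpha(\Omega)$ and*
$$\|u\|_{X_\alpha(\Omega)}\le C\big(\|f\|_{D_\alpha(\Omega)}+\|u_D\|_{\operatorname{Tr}X_\alpha}\big).$$
*This applies to every finite signed measure $f$ on $\Omega$, with $\|f\|_{D_\alpha(\Omega)}\le C|f|(\Omega)$.*

**Theorem B** ([KLO, Theorem 1.6]). *Let $\Omega$ be $C^{1,1}$, $b\in L^{n,1}(\Omega;\mathbb R^n)$ and $0\le c\in L^{n,1}(\Omega)$. For every $F\in L^1(\Omega;\mathbb R^n)$ and $v_D\in Y_0^*$ there is a unique $v\in L^{n',\infty}(\Omega)$ such that*
$$\int_\Omega v\,L\psi=\langle v_D,\partial_\nu\psi\rangle-\int_\Omega F\cdot\nabla\psi\tag{1}$$
*for all $\psi\in C^{1,1}(\overline\Omega)$ vanishing on $\partial\Omega$. If $0\le\alpha<1$ and $v_D\in Y_\alpha^*$, then $v\in L^{p_\alpha,\infty}_\alpha(\Omega)$ and*
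$$\|v\|_{L^{p_\alpha,\infty}_\alpha(\Omega)}\le C\big(\|F\|_{L^1(\Omega)}+\|v_D\|_{Y_\alpha^*}\big).$$

The constants depend only on $n,\alpha,\Omega,b,c$ and, in Theorem A, on $\sigma$. In (1) we keep the sign convention of [KLO] for $v_D$.

### Previous work

Kim and Oh [KO] proved existence and uniqueness for $L^1$ data and zero boundary values. The only earlier proof of Theorems A and B that I know is that of [KLO]. It rests on three bodies of results:

1. The Jerison–Kenig theorem [JK] on the Dirichlet problem in $L^p_s(\Omega)$, $1/p<s<1+1/p$.
2. Two solvability theorems for $L$ from [KO].
3. Interpolation, duality, density and trace theorems for Sobolev–Lorentz spaces on domains, developed in [KLO, §§3–4].

Distance-weighted counterparts of the first item are due to Krylov [Kr] in the half-space and to Kim and Krylov [KK] in $C^1$ domains. Seo [Se] obtains such estimates from superharmonic functions and Hardy's inequality, and relates the weighted spaces to those of [JK] by interpolation. For recent results on rougher domains see [BMP].

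### What is new

The contribution is the proof, which assumes none of these results.

- The first item is replaced by a direct proof of the estimate we need (Proposition 3). It uses a barrier, Hölder's inequality and the splitting of a square function.
- The second is replaced by one $L^1$ lemma, valid for all $n\ge2$ and used for both theorems (Lemma 4).
- The third disappears, because every fractional norm is estimated on $\mathbb R^n$.

The individual devices are classical. Lemma 1 constructs a strong barrier in the spirit of Ancona [An]. Lemma 2 is the zero-order estimate of [KK, Se], obtained here by Schur's test. Reducing regularity to a weighted zero-order estimate is an idea used in [Kr]. Lemma 4 combines Kato's inequality [Ka] with the slicing of Bottaro and Marina [BM], which was applied to $L^{n,1}$ drifts and measure data in [BMMP]. As in [KLO], Theorem B is proved by duality.

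## 2. Standard tools

We write $A\lesssim B$ for $A\le CB$, and $M$ for the Hardy–Littlewood maximal operator. Below, $1<p,r<\infty$.

**Spaces on $\mathbb R^n$.** We use Hölder's inequality and Marcinkiewicz interpolation in Lorentz spaces [BL], together with these standard facts:

- The Schwartz class $\mathcal S$ is dense in $L_s^{p,q}$ for $q<\infty$, and $(L^{p,1}_s)^*=L^{p',\infty}_{-s}$.
- $\|u\|_{L_1^{p,q}}\approx\|u\|_{p,q}+\|\nabla u\|_{p,q}$.
- $L_s^{p,q}\hookrightarrow L_t^{r,q}$ when $s-t=n/p-n/r>0$.

Thus $X_\alpha\hookrightarrow X_0$ and $D_\alpha\hookrightarrow D_0$. Also $Y_0\hookrightarrow Y_\alpha$ densely, so $Y_\alpha^*\hookrightarrow Y_0^*$.

The space $X_0$ embeds in $L^{n/(n-2),\infty}$ if $n\ge3$, and $X_0(\Omega)$ embeds in every $L^r(\Omega)$ if $n=2$. Under the hypotheses of either theorem, Hölder's inequality therefore gives
$$\|Ku\|_{L^1(\Omega)}\lesssim\|u\|_{X_0(\Omega)}.\tag{2}$$

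The kernel of $J^{\alpha-1}$ is at most $C|x|^{1-\alpha-n}$, so it lies in $L^{p_\alpha,\infty}$. Minkowski's and Hölder's inequalities give
$$\|\mu\|_{D_\alpha}\lesssim|\mu|(\mathbb R^n)\ \text{ for finite measures }\mu,\qquad L^{p_\alpha',1}_{1-\alpha}\hookrightarrow C_b(\mathbb R^n).\tag{3}$$

**Littlewood–Paley theory.** Fix $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$, and put $\eta_t=t^{-n}\eta(\cdot/t)$. All sums in $t$ run over $t=2^{-j}$, $j\ge1$. Define
$$S_s\varphi=\Big(\sum_t|t^{2-s}\,\eta_t*\varphi|^2\Big)^{1/2}.$$
For $0<s<2$ and $w\in L^p$,
$$\|w\|_{L^p_s}\approx\|w\|_p+\|S_s(\Delta w)\|_p ,\tag{4}$$
and one side is finite exactly when the other is. This is the characterization of $L_s^p=F^s_{p,2}(\mathbb R^n)$ by local means, with kernels $\eta$ and $\Delta\eta$ ([Tr, §2.4], [Ul, Theorem 2.6]).

Writing $\varphi=w-\Delta w$ with $w=J^{-2}\varphi$, and using $\sum_t t^{2-s}<\infty$, we also get
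$$\|S_s\varphi\|_p\lesssim\|\varphi\|_{L^p_{s-2}}.\tag{5}$$

**The Green operator.** Let $G(x,y)=G(y,x)\ge0$ be the classical Green function of $\Omega$. Put
$$G\varphi(x)=\int_\Omega G(x,y)\varphi(y)\,dy\quad(x\in\Omega),\qquad G\varphi(x)=0\quad(x\notin\Omega).$$
For $\varphi\in\mathcal S$, the function $G\varphi$ is continuous on $\mathbb R^n$ and smooth in $\Omega$, and $-\Delta G\varphi=\varphi$ in $\Omega$.

Finally, $W_0^{1,r}(\Omega)$ is the kernel of the trace on $W^{1,r}(\Omega)$. It contains the restriction of every function in $W^{1,r}(\mathbb R^n)$ that vanishes a.e. outside $\Omega$.

## 3. The Green operator gains two derivatives

Let $\delta(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. Norms weighted by powers of $\delta$ are taken over $\Omega$.

**Lemma 1.** *If $0<\theta<1$, then $G(\delta^{\theta-2})\lesssim\delta^\theta$.*

*Proof.* Put $\varepsilon=(1-\theta)/(32n)$. Since $\Omega$ is bounded and $C^1$, there is $r_0>0$ such that
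$$\nu(\xi)\cdot(x-\xi)\le\varepsilon|x-\xi|\qquad\text{for }\xi\in\partial\Omega,\ x\in\Omega\cap B(\xi,r_0).$$
Define
$$\ell_\xi(x)=\max\big\{2\varepsilon|x-\xi|-\nu(\xi)\cdot(x-\xi),\ \varepsilon|x-\xi|\big\},$$
so that $\varepsilon|x-\xi|\le\ell_\xi(x)\le2|x-\xi|$. In $\Omega\cap B(\xi,r_0)$ the maximum equals its first entry. There $|\nabla\ell_\xi|\ge\frac12$ and $\ell_\xi\Delta\ell_\xi\le4n\varepsilon$, so
$$-\Delta(\ell_\xi^\theta)=\theta\ell_\xi^{\theta-2}\big((1-\theta)|\nabla\ell_\xi|^2-\ell_\xi\Delta\ell_\xi\big)\ge\tfrac18\theta(1-\theta)\,\ell_\xi^{\theta-2}.\tag{6}$$

Choose $R$ so that $Q=R^2-|x|^2\ge1$ on $\overline\Omega$, and then $A$ so that $A(\varepsilon r_0)^\theta>R^2$. The function
$$W=\min\Big\{Q,\ \min_{\xi\in\partial\Omega}A\ell_\xi^\theta\Big\}$$
is continuous on $\overline\Omega$ and satisfies $0\le W\le A(2\delta)^\theta$.

Given $x\in\Omega$, let $V$ be one of the functions $Q$, $A\ell_\xi^\theta$ that attains the minimum at $x$. We claim that $V$ is smooth near $x$ and
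$$-\Delta V(x)\ge\kappa\,\delta(x)^{\theta-2},$$
with $\kappa>0$ independent of $x$. If $V=A\ell_\xi^\theta$, then $V(x)\le R^2$ forces $|x-\xi|<r_0$. Also $\ell_\xi(x)\le2\delta(x)$, so (6) gives the claim. If $V=Q$, then $1\le A(2\delta(x))^\theta$ bounds $\delta(x)$ from below, and $-\Delta Q=2n$ gives the claim.

Now let $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le\delta^{\theta-2}$. Suppose that $G\varphi-2W/\kappa$ has a positive maximum on $\overline\Omega$. It is attained at some $x\in\Omega$. With $V$ as above, $G\varphi-2V/\kappa$ also has a maximum at $x$. Hence
$$\varphi(x)\ge-2\Delta V(x)/\kappa\ge2\delta(x)^{\theta-2},$$
a contradiction. So $G\varphi\le2W/\kappa\lesssim\delta^\theta$. Let $\varphi$ increase to $\delta^{\theta-2}$. ∎

Call $(s,p)$ *admissible* if $1<p<\infty$ and $1/p<s<1+1/p$. In that case $0<s<2$, and $(2-s,p')$ is also admissible.

**Lemma 2.** *If $(s,p)$ is admissible and $h\in C_c^\infty(\Omega)$, then $\|\delta^{-s}Gh\|_p\lesssim\|\delta^{2-s}h\|_p$.*

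*Proof.* Let $\theta=s-1/p\in(0,1)$ and $H=|h|^p\delta^{(2-\theta)(p-1)}$. By Hölder's inequality and Lemma 1,
$$\delta^{-sp}|Gh|^p\le\delta^{-sp}\big(G(\delta^{\theta-2})\big)^{p-1}GH\lesssim\delta^{-1-\theta}\,GH .$$
Integrate, use the symmetry of $G$, and apply Lemma 1 with $1-\theta$ in place of $\theta$:
$$\|\delta^{-s}Gh\|_p^p\lesssim\int_\Omega H\,G(\delta^{-1-\theta})\lesssim\int_\Omega H\delta^{1-\theta}=\|\delta^{2-s}h\|_p^p.\qquad∎$$

**Proposition 3.** *If $(s,p)$ is admissible, then*
$$\|G\varphi\|_{L^p_s(\mathbb R^n)}\lesssim\|\varphi\|_{L^p_{s-2}(\mathbb R^n)}\qquad(\varphi\in\mathcal S).$$

*Proof. Step 1: splitting the scales.* Let $S_s^{\rm in}\varphi(x)$ be defined like $S_s\varphi(x)$, keeping only the terms with $t<\delta(x)/2$. We show that
$$\|G\varphi\|_{L_s^p}\lesssim\|\delta^{-s}G\varphi\|_p+\|S_s^{\rm in}\varphi\|_p.\tag{7}$$

Put $w=G\varphi$. If $t<\delta(x)/2$, then $\eta_t*\Delta w(x)=-\eta_t*\varphi(x)$. If $t\ge\delta(x)/2$, then $\delta\le3t$ on $B(x,t)$, and we use $t^2\eta_t*\Delta w=(\Delta\eta)_t*w$. Therefore, on all of $\mathbb R^n$,
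$$S_s(\Delta w)\le S_s^{\rm in}\varphi+CP,\qquad P(x)=\sum_t t^{-n-s}\int_{B(x,t)}|w|\,1_{\{\delta\le3t\}}\,dy .$$
We estimate $P$ by duality, as one does a Marcinkiewicz integral. For $0\le g\in L^{p'}$,
$$\int Pg\lesssim\int_\Omega|w(y)|\,Mg(y)\sum_{t\ge\delta(y)/3}t^{-s}\,dy\lesssim\|\delta^{-s}w\|_p\|g\|_{p'} .$$
Thus $\|P\|_p\lesssim\|\delta^{-s}w\|_p$. Also $\|w\|_p\lesssim\|\delta^{-s}w\|_p$, because $\Omega$ is bounded. Now (4) gives (7).

*Step 2: data supported in $\Omega$.* Let $h\in C_c^\infty(\Omega)$. If $t<\delta(x)/2$, then $\delta\approx\delta(x)$ on $B(x,t)$, so
$$|t^{2-s}\eta_t*h(x)|\lesssim\big(t/\delta(x)\big)^{2-s}M(\delta^{2-s}h)(x).$$
Summing the geometric series gives $S_s^{\rm in}h\lesssim M(\delta^{2-s}h)$. By (7) and Lemma 2, for every admissible pair,
$$\|Gh\|_{L_s^p}\lesssim\|\delta^{2-s}h\|_p.\tag{8}$$

*Step 3: general data.* Let $\varphi\in\mathcal S$ and $h\in C_c^\infty(\Omega)$. By symmetry and (8) for the pair $(2-s,p')$,
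$$\Big|\int h\,G\varphi\Big|=\Big|\int\varphi\,Gh\Big|\le\|\varphi\|_{L^p_{s-2}}\|Gh\|_{L^{p'}_{2-s}}\lesssim\|\varphi\|_{L^p_{s-2}}\|\delta^sh\|_{p'} .$$
The functions $\delta^sh$ are dense in $L^{p'}(\Omega)$, so $\|\delta^{-s}G\varphi\|_p\lesssim\|\varphi\|_{L^p_{s-2}}$. Insert this and (5) into (7). ∎

**Passage to Lorentz spaces.** The pair $(1+\alpha,p_\alpha)$ is admissible, because $\alpha<(n-1+\alpha)/n<1$. So $J^{1+\alpha}GJ^{1-\alpha}$ is bounded on $L^r$ for all $r$ near $p_\alpha$. By interpolation it is bounded on $L^{p_\alpha,\infty}$. We obtain
$$G:D_\alpha\to X_\alpha\ \text{ boundedly},\qquad-\Delta G\varphi=\varphi\ \text{ in }\Omega,\qquad\operatorname{Tr}G\varphi=0 .\tag{9}$$
Indeed, the equation and the vanishing of $G\varphi$ outside $\Omega$ pass by continuity from $\mathcal S$ to $L^{r_1}_{\alpha-1}+L^{r_2}_{\alpha-1}\supset D_\alpha$, where $r_1<p_\alpha<r_2$ are close to $p_\alpha$. The vanishing outside $\Omega$ gives the zero trace.

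By (3), $G:L^1(\Omega)\to X_\alpha$ is bounded. This operator does not depend on $\alpha$, since $C_c^\infty(\Omega)$ is dense in $L^1(\Omega)$.

## 4. The lower-order terms

By (2) and (9), $KG$ is bounded on $L^1(\Omega)$, and $L(Gh)=h+KGh$ in $\Omega$.

**Lemma 4.** *Under the hypotheses of Theorem A, $I+KG$ is invertible on $L^1(\Omega)$.*

*Proof.* By density and the method of continuity [GT, Theorem 5.2], it suffices to prove
$$\|h\|_1\lesssim\|h+\tau KGh\|_1\qquad(h\in C_c^\infty(\Omega)),$$
uniformly in $0\le\tau\le1$. Put $w=Gh$, $f=h+\tau Kw$, and
$$a(k)=\|f\|_1+\int_{\{|w|>k\}}|b||\nabla w|\qquad(k\ge0).$$

For $k>0$, the function $w_k=(|w|-k)^+$ is Lipschitz and has compact support in $\Omega$. For smooth convex $\Phi$ we have $\Delta\Phi(w)\ge\Phi'(w)\Delta w$. Take such $\Phi$ vanishing on $[-k,k]$, with $\Phi'(z)\to1_{\{|z|>k\}}\operatorname{sgn}z$ boundedly. This gives Kato's inequality in $\mathcal D'(\mathbb R^n)$, and since $c\ge0$,
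$$-\Delta w_k\le1_{\{|w|>k\}}(\operatorname{sgn}w)\,h\le\rho_k:=1_{\{|w|>k\}}\big(|f|+|b||\nabla w|\big).$$

So $\rho_k+\Delta w_k$ is a nonnegative measure. Its mass is $\int\rho_k\le a(k)$, because $w_k$ has compact support. Hence $\Delta w_k$ is a measure of total variation at most $2a(k)$.

Let $\Gamma$ be the fundamental solution of $\Delta$. Then $\nabla w_k=\nabla\Gamma*\Delta w_k$ and $\nabla\Gamma\in L^{n',\infty}$. Therefore
$$\|1_{\{|w|>k\}}\nabla w\|_{n',\infty}\le C_n\,a(k).\tag{10}$$
By monotone convergence, this also holds for $k=0$.

Let $E_k=\{|w|>k,\ \nabla w\ne0\}$. Since $\nabla w=0$ a.e. on each level set, $|E_k|$ is continuous in $k$. It vanishes for large $k$. Given $m\in\mathbb N$, we can thus choose $0=k_0\le\dots\le k_m$ with $|E_{k_j}|=(1-j/m)|E_0|$. By Hölder's inequality and (10),
$$a(k_j)-a(k_{j+1})\le C_n'\,\|b\|_{L^{n,1}(E_{k_j}\setminus E_{k_{j+1}})}\,a(k_j).$$

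Each slice has measure at most $|\Omega|/m$, and the $L^{n,1}$ norm is absolutely continuous. So we can fix $m$, depending only on $n,\Omega,b$, such that the right side is at most $a(k_j)/2$. Then
$$a(0)\le2^ma(k_m)=2^m\|f\|_1.$$
By (10) and Sobolev's inequality $\|w\|_{n'}\lesssim\|\nabla w\|_{L^1(\Omega)}$, we get $\|w\|_{X_0}\lesssim\|f\|_1$. Finally, (2) gives $\|h\|_1\le\|f\|_1+\|Kw\|_1\lesssim\|f\|_1$. ∎

## 5. Proof of Theorem A

*Existence and regularity.* Fix $0\le\alpha<1$. Choose $\tilde f\in D_\alpha$ extending $f$ and $g\in X_\alpha$ with trace $u_D$, each of norm at most twice the quotient norm. Set
$$u_0=g+G(\tilde f+\Delta g),\qquad u=u_0-G(I+KG)^{-1}Ku_0 .$$
By (9), $u_0\in X_\alpha$, $-\Delta u_0=f$ in $\Omega$, and $\operatorname{Tr}u_0=u_D$. By (2), $Ku_0\in L^1(\Omega)$, so $u$ is well defined. It satisfies
$$Lu=f+Ku_0-Ku_0=f,\qquad\operatorname{Tr}u=u_D.$$
Lemma 4 and the boundedness of $G:L^1(\Omega)\to X_\alpha$ give
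$$\|u\|_{X_\alpha}\lesssim\|u_0\|_{X_\alpha}\lesssim\|f\|_{D_\alpha(\Omega)}+\|u_D\|_{\operatorname{Tr}X_\alpha}.$$
The assertion about measures is (3).

*Uniqueness.* Suppose $u\in X_0(\Omega)$, $Lu=0$ and $\operatorname{Tr}u=0$. Put $h=-Ku\in L^1(\Omega)$ and $z=u-Gh$. Then $z$ is harmonic and belongs to $W_0^{1,r}(\Omega)$ for $1<r<n'$.

For $\varphi\in C_c^\infty(\Omega)$, Proposition 3 with $s=1$ gives $G\varphi\in W_0^{1,r'}(\Omega)$. Approximating first $z$ and then $G\varphi$ by test functions, we get
$$\int_\Omega z\varphi=\int_\Omega\nabla z\cdot\nabla G\varphi=0 .$$
So $u=Gh$, and hence $h+KGh=0$. Lemma 4 gives $h=0$, so $u=0$.

Since $X_\alpha\subset X_0$, the solution constructed for any $\alpha$ is this unique solution. ∎

## 6. Proof of Theorem B

Now $\Omega$ is $C^{1,1}$. We use two more textbook results, both valid for $1<r<\infty$:

- $G:L^r(\Omega)\to W^{2,r}(\Omega)\cap W_0^{1,r}(\Omega)$ is bounded [GT, Theorem 9.15 and Lemma 9.17].
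- The spaces $L^r_s(\mathbb R^n)$, $s\in\mathbb R$, form a complex interpolation scale [BL, Theorem 6.4.5].

*Step 1: an estimate for $G$.* We show that for $0\le\alpha<1$ and $\varphi\in\mathcal S$,
$$\|G\varphi\|_{C^1(\overline\Omega)}+\|\partial_\nu G\varphi\|_{Y_\alpha}\lesssim\|\varphi\|_{L^{p_\alpha',1}_{-\alpha}}.\tag{11}$$

Let $E$ be the usual extension operator by local reflection, which is bounded on $L^r$ and $W^{1,r}$ for all $r$. Let $N$ be a bounded Lipschitz extension of $\nu$ to $\mathbb R^n$. Put $T\varphi=E(\nabla G\varphi|_\Omega)$.

Both $T$ and $N\cdot T$ are bounded $L^r\to L^r_1$ by the $W^{2,r}$ estimate. They are bounded $L^r_{-1}\to L^r$ by Proposition 3 with $s=1$. Complex interpolation makes them bounded $L^r_{-\alpha}\to L^r_{1-\alpha}$ for every $r$. Marcinkiewicz interpolation then makes them bounded $L^{p_\alpha',1}_{-\alpha}\to L^{p_\alpha',1}_{1-\alpha}$. This proves (11), by (3), the definition of $Y_\alpha$, and the fact that $G\varphi=0$ on $\partial\Omega$.

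By density, (11) with $\alpha=0$ extends to all data in $L^{n,1}(\Omega)$.

*Step 2: $I+KG$ is invertible on $L^{n,1}(\Omega)$.* By (11), the norm of $KG$ on this space is at most $C(\|b\|_{n,1}+\|c\|_{n,1})$. If $b$ and $c$ are bounded, then $KG$ is compact, since it factors as
$$L^{n,1}(\Omega)\xrightarrow{\,G\,}W^{2,n}(\Omega)\Subset W^{1,2n}(\Omega)\xrightarrow{\,K\,}L^{2n}(\Omega)\hookrightarrow L^{n,1}(\Omega).$$
Bounded functions are dense in $L^{n,1}(\Omega)$, so $KG$ is compact in general. By Lemma 4, $I+KG$ is injective. The Fredholm alternative gives invertibility.

*Step 3: existence and uniqueness.* By (11),
$$\lambda(h)=\langle v_D,\partial_\nu Gh\rangle-\int_\Omega F\cdot\nabla Gh$$
is a functional on $L^{n,1}(\Omega)$ of norm at most $C(\|F\|_1+\|v_D\|_{Y_0^*})$.

Every test function $\psi$ in (1) equals $Gh$ with $h=-\Delta\psi$. These $h$ are dense in $L^{n,1}(\Omega)$. To see this, it suffices to approximate $Gh$ in $W^{2,2n}(\Omega)$ by such test functions when $h\in L^{2n}(\Omega)$. Use a partition of unity and mollify the interior piece. Flatten each boundary piece by a $C^{1,1}$ chart, reflect it oddly, and mollify with a radial kernel. The odd reflection lies in $W^{2,2n}$ because the trace is zero. Its mollifications are smooth and odd, so they pull back to $C^{1,1}$ functions vanishing on $\partial\Omega$.

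Hence (1) is equivalent to
$$\int_\Omega v\,(h+KGh)=\lambda(h)\qquad\text{for all }h\in L^{n,1}(\Omega).\tag{12}$$
By Step 2 and $(L^{n,1})^*=L^{n',\infty}$, this has exactly one solution $v\in L^{n',\infty}(\Omega)$, and
$$\|v\|_{n',\infty}\lesssim\|F\|_1+\|v_D\|_{Y_0^*}.$$

*Step 4: regularity.* Let $v_D\in Y_\alpha^*$. Take $h=\varphi|_\Omega$ in (12), with $\varphi\in\mathcal S$. By (11) and the bound on $v$,
$$\Big|\int_\Omega v\varphi\Big|\le|\lambda(h)|+C\|v\|_{n',\infty}\|G\varphi\|_{C^1(\overline\Omega)}\lesssim\big(\|F\|_1+\|v_D\|_{Y_\alpha^*}\big)\|\varphi\|_{L^{p_\alpha',1}_{-\alpha}} .$$
So the zero extension of $v$ belongs to $(L^{p_\alpha',1}_{-\alpha})^*=L^{p_\alpha,\infty}_\alpha$, with the required bound. ∎

**Remark.** The Besov corollaries in [KLO, Remarks 1.3 and 1.7] follow as they do there, from the whole-space embedding $L^{p_\alpha,\infty}_{\gamma+\alpha}\hookrightarrow B^{p_\beta,\infty}_{\gamma+\beta}$ for $0\le\beta<\alpha<1$ and $\gamma\in\{0,1\}$ [ST, Theorem 1.2]. The separate trace result [KLO, Theorem 1.4] is neither used nor reproved here.
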